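\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HQ}{\mathbb H}
\newcommand{\OC}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\cyc}{\mathfrak S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Projective spaces with minimal linear subspaces]
{Riemannian metrics on projective spaces\\ with minimal linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all projective lines in $\C P^n$, $n\geq2$, are minimal for a
Riemannian metric if and only if the metric is K\"ahler. No compatibility with
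the complex structure is assumed. The same holds for the linear subspaces of
any fixed positive dimension and complex codimension at least two. We also
classify the hermitian metrics with minimal linear subspaces on $\HQ P^n$ and
$\OC P^2$. These are standard, except for an explicit family, parametrized by
$4$-forms, for which the quaternionic hyperplanes are minimal.
\end{abstract}
\maketitle

\section{Introduction}

A classical inverse problem asks for the Riemannian metrics with a prescribed
family of extremals. Beltrami showed that a metric whose geodesics are straight
lines has constant curvature. The answer changes when lines are replaced by
hyperplanes. After work of Bekkar and Bryant in dimension three,
Hangan~\cite{Han} described the metrics on domains in $\R^n$ for which all
hyperplanes are minimal, in terms of Killing tensors. Ambrozio, Marques and
Neves~\cite{AMN} then showed that metrics on $S^n$ or $\R P^n$ with minimal
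equators correspond to algebraic curvature tensors on $\R^{n+1}$ with positive
sectional curvature.

Our subject is the same problem on the other projective spaces $\K P^n$. Here
$\K=\C,\HQ$ or $\OC$ and $n\geq2$, with $n=2$ if $\K=\OC$.

\begin{defn}
For $1\leq k\leq n-1$, a \emph{$k$-plane} is a linear subspace
$\K P^k\subset\K P^n$. A smooth Riemannian metric on $\K P^n$ is
\emph{$k$-minimal} if every $k$-plane has zero mean curvature. It is
\emph{hermitian} if it induces the usual conformal structure on every line
$\K P^1$. It is \emph{standard} if it is a constant multiple of the pullback of
the symmetric metric $g_0$ by a projective transformation.
\end{defn}

Inverse problems of this kind are posed by Ambrozio~\cite[Appendix B]{Amb}, and
the quaternionic and octonionic cases are raised again by Guajardo~\cite{Gua}.
On $\C P^n$, every K\"ahler metric is $k$-minimal by Wirtinger's inequality. For
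\emph{hermitian} metrics, the relation between minimality of complex
submanifolds and the K\"ahler or balanced condition is
classical~\cite{Gray,Mich}, and Luzzi~\cite{Luz} has studied the families of
$k$-planes in the almost hermitian setting. To our knowledge there is no
earlier classification for arbitrary metrics on $\C P^n$, or for hermitian
metrics on $\HQ P^n$ and $\OC P^2$.

Theorem~\ref{t:complex} solves the complex problem for $k\leq n-2$, and for
$\C P^2$: the $k$-minimal metrics are exactly the K\"ahler metrics. In contrast
to the theorems of Beltrami and Hangan, this is false locally. The proof
extracts from the nonlinear minimality condition a linear first order equation
for the non-hermitian part of the metric normal to a $k$-plane. On a line this
is a Cauchy--Riemann equation in a bundle of negative degree.

Theorem~\ref{t:HO} solves the quaternionic and octonionic problems for hermitian
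metrics and every $k$. In these cases the condition is equivalent to a linear
overdetermined equation for the metric or its inverse, weighted by a power of
the volume form. Nonstandard solutions exist precisely for the hyperplanes of
$\HQ P^n$, $n\geq3$, and we give a formula for all of them.

Two cases are not settled here. For the hyperplanes of $\C P^n$, $n\geq3$,
Theorem~\ref{t:hyper} identifies the balanced metrics with the path component
of $g_0$ in the set of solutions, and also with the solutions whose hyperplanes
minimize in real homology. We do not exclude other components. Nor do we treat
non-hermitian metrics on $\HQ P^n$ and $\OC P^2$.

Section~\ref{s:bg} collects the background and some local examples. The linear
equation for the normal metric is derived in section~\ref{s:lin} and applied in
section~\ref{s:complex}. Section~\ref{s:HO} contains the quaternionic and
octonionic classification.

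\section{Background and local examples}\label{s:bg}

\subsection{Mean curvature}

Suppose that a submanifold $\Sigma$ is totally geodesic for a torsion-free
connection $\nabla$. Let $\nabla^g$ be the Levi-Civita connection of a metric
$g$, and put $\Gamma=\nabla^g-\nabla$. The mean curvature vector $H$ of $\Sigma$
is the normal part of $\tr_{T\Sigma}\Gamma$. Here and below, a trace over a
subspace is taken with the induced metric. By the Koszul formula, for a normal
vector $\nu$ and an orthonormal basis $e_i$ of $T\Sigma$,
\begin{equation}\label{eq:H}
g(H,\nu)=\sum_i\Bigl((\nabla_{e_i}g)(e_i,\nu)
-\tfrac12(\nabla_\nu g)(e_i,e_i)\Bigr).
\end{equation}
In an affine chart $\K^n\subset\K P^n$, the $k$-planes are affine subspaces, so
this applies to the flat connection $D$ of the chart.

Locally there are many non-hermitian solutions. All real affine subspaces are
totally geodesic for any constant metric, and for the Klein model of hyperbolic
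space. Also, the quaternionic affine subspaces of $\HQ^n=\C^{2n}$ are complex,
hence minimal for every K\"ahler metric on a domain in $\C^{2n}$.

\subsection{Complex hermitian metrics}

A hermitian metric on $\C P^n$ with fundamental form $\omega$ is
\emph{balanced} if $d\omega^{n-1}=0$. The following is known
(cf.~\cite{Gray,Luz,Mich}); we include the short proof.

\begin{prop}\label{p:herm}
A hermitian metric on $\C P^n$ is $1$-minimal if and only if it is K\"ahler,
and $(n-1)$-minimal if and only if it is balanced.
\end{prop}
\begin{proof}
By Wirtinger's inequality, $\omega^k/k!$ agrees with the volume element to first
order at a complex tangent space. Hence, by the first variation formula, a
complex $k$-fold $\Sigma$ is minimal if and only if $\iota_\nu d\omega^k$
vanishes on $T\Sigma$ for all $\nu$.

For $k=1$ this says that $d\omega(v,\bar v,\cdot)=0$ for all $v$ of type $(1,0)$.
Polarizing gives $d\omega(v,\bar w,\cdot)=0$. Since $d\omega$ has no
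$(3,0)$-part, this is equivalent to $d\omega=0$. For $k=n-1$, note that every
real hyperplane in a tangent space contains a complex hyperplane.
\end{proof}

\subsection{Weyl connections}\label{ss:weyl}

The spaces $\HQ P^n$ and $\OC P^2$ are the homogeneous models of $|1|$-graded
parabolic geometries, with groups $PGL(n+1,\HQ)$ and $E_{6(-26)}$. We refer
to~\cite{CS} for their \emph{Weyl connections}. These are torsion-free and
preserve the bundle of hermitian forms. Each volume form is parallel for exactly
one of them.

The flat connections of the affine charts are Weyl connections, and at a given
point every Weyl connection agrees with one of these. Therefore the $k$-planes
are totally geodesic for all Weyl connections, and~\eqref{eq:H} applies.

We need the linearization theorem of Calderbank, Slov\'ak and Sou\v cek
\cite[Theorem 1 and Table 2, cases $A^{1,2}_{2n+1}$ and $E_6^{1,1}$]{CSS}; see
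also Frost~\cite{Frost}. It states that multiplying the inverse metric by a
suitable power of the volume form gives a bijection from the nondegenerate
hermitian forms parallel for some Weyl connection to the nondegenerate solutions
of a linear first BGG equation. On the homogeneous model, the solutions of this
equation form the module $\mathrm{Herm}_{n+1}(\K)$ of hermitian matrices. The
value of a solution at the $i$-th coordinate point is obtained by deleting the
$i$-th row and column.

\begin{prop}\label{p:weyl}
A hermitian metric on $\HQ P^n$ or $\OC P^2$ which is parallel for a Weyl
connection is standard.
\end{prop}
\begin{proof}
Diagonalize the corresponding matrix by an isometry of $g_0$. Evaluation at the
coordinate points shows that its diagonal entries are positive. A projective
transformation then takes it to a multiple of the identity matrix, which
corresponds to $g_0$.
\end{proof}

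\section{A linear equation for the normal metric}\label{s:lin}

In this section $g$ is an arbitrary $k$-minimal metric on $M=\C P^n$, and $J$ is
the usual complex structure. Metrics are extended complex bilinearly.

\subsection{Jacobi fields}

Let $\Sigma=P(W)$ be a $k$-plane, with induced metric $\gamma$. We identify its
$g$-normal bundle with the quotient
\[
N=TM|_\Sigma/T\Sigma=\mathcal O(1)\otimes(\C^{n+1}/W).
\]
Thus $N$ has both a metric and a complex structure, which need not be
compatible.

For $\lambda\in W^*$ and $e\in\C^{n+1}/W$, the section $\lambda\otimes e$ is the
normal velocity of a family of $k$-planes. These are all minimal, so
$\lambda\otimes e$ is a Jacobi field. So is $\lambda\otimes ie$. Hence the
$(1,0)$-part $s_\lambda$ of $\lambda\otimes e$, a section of $N\otimes_\R\C$,
lies in the kernel of the complexified Jacobi operator.

Fix $e$ and a basis $\lambda_0,\dots,\lambda_k$ of $W^*$. On the chart
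$\lambda_0\neq0$ of $\Sigma$ put
\[
z^j=\lambda_j/\lambda_0,\qquad s=s_{\lambda_0},\qquad \mu=g(s,s).
\]
Since $s_\lambda=(\lambda/\lambda_0)s$, the expression $\mu\lambda_0^{-2}$ is
independent of the chart. It defines a smooth section $\mu_e$ of
$\mathcal O(-2)$ over $\Sigma$. The metric of $N$ is $J$-invariant exactly when
$\mu_e=0$ for all $e$.

\begin{prop}\label{p:linear}
With gradient and Laplacian taken with respect to $\gamma$,
\begin{equation}\label{eq:linear}
d\mu(\grad z^j)+(\Delta z^j)\,\mu=0,\qquad j=1,\dots,k.
\end{equation}
\end{prop}
\begin{proof}
The Jacobi operator has the form $\mathcal J=\tr(\nabla^\perp)^2+R$, where
$\nabla^\perp$ is the normal connection and $R$ is an endomorphism of $N$. Both
$s$ and $z^js=s_{\lambda_j}$ lie in its kernel. Therefore
\[
0=\mathcal J(z^js)-z^j\mathcal Js
=(\Delta z^j)s+2\nabla^\perp_{\grad z^j}s.
\]
Pair this with $s$, and use that $\nabla^\perp$ preserves the metric.
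\end{proof}

\subsection{A vanishing criterion}

The $\gamma$-duals of the $(1,0)$-forms on $\Sigma$ form a subbundle of
$T\Sigma\otimes\C$ complementary to its conjugate.

\begin{defn}
The \emph{dual structure} $J_\gamma$ is the almost complex structure on $\Sigma$
whose $(0,1)$-vectors are spanned by $\grad z^1,\dots,\grad z^k$.
\end{defn}

It depends continuously and pointwise on $\gamma$, and $J_\gamma=J$ when $\gamma$
is hermitian. Since the space of metrics is connected, $J_\gamma$ always induces
the same orientation as $J$. The next argument is modelled on Hopf's use of a
holomorphic quadratic differential on a sphere of constant mean curvature.

\begin{prop}\label{p:vanish}
Suppose that each point of each $k$-plane $\Sigma$ lies on a
$J_\gamma$-holomorphic sphere $f\colon\C P^1\to\Sigma$ homologous to a line.
Then $g$ is hermitian.
\end{prop}
\begin{proof}
In a local coordinate $t$, the vector $f_*\partial_{\bar t}$ is a linear
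combination of the $\grad z^j$. So~\eqref{eq:linear} gives
$\partial_{\bar t}(\mu\circ f)=a\,(\mu\circ f)$ with $a$ smooth. Solving
$\partial_{\bar t}b=a$ locally, we see that $e^{-b}(\mu\circ f)$ is holomorphic.
Thus $f^*\mu_e$ either vanishes identically or has only isolated zeros, all of
positive index. The latter is impossible, since $f^*\mathcal O(-2)$ has degree
$-2$. Hence $\mu_e=0$ for all $\Sigma$ and $e$.

The metric on $TM|_\Sigma/T\Sigma$ is therefore $J$-invariant. Dually, $g^{-1}$
is $J$-invariant on the annihilator of $T\Sigma$. Every real covector
annihilates a complex hyperplane, and hence the tangent space of some $k$-plane.
So $g^{-1}$ is $J$-invariant, and so is $g$.
\end{proof}

\section{Classification on complex projective space}\label{s:complex}

\begin{thm}\label{t:complex}
Let $n\geq2$, and suppose that $k=1$ or $2\leq k\leq n-2$. A Riemannian metric
on $\C P^n$ is $k$-minimal if and only if it is K\"ahler for the usual complex
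structure.
\end{thm}

K\"ahler metrics are $k$-minimal because $\omega^k/k!$ calibrates the $k$-planes.
We prove the converse in two steps.

\subsection{Proof of Theorem~\ref{t:complex} when $k=1$}

If $\Sigma$ is a line, then $(\Sigma,J_\gamma)$ is a Riemann surface of genus
zero with the usual orientation. By uniformization it is itself a
$J_\gamma$-holomorphic sphere. Proposition~\ref{p:vanish} shows that $g$ is
hermitian, and Proposition~\ref{p:herm} that it is K\"ahler. \qed

\subsection{Proof of Theorem~\ref{t:complex} when $2\leq k\leq n-2$}

We reduce to $k=1$. This needs an argument, because for a non-hermitian metric
the orthogonal complement of a complex subspace need not be complex.

\begin{lem}\label{l:trace}
Let $V$ be a complex vector space of dimension $m\geq3$, with any real inner
product $g$. If a real symmetric form $b$ on $V$ has zero trace on every complex
hyperplane, then it has zero trace on every complex subspace.
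\end{lem}
\begin{proof}
Write $\tr_Vb=2\tau$, and let $\beta$ be the form on the real dual $V^*$ obtained
by raising both indices of $b-\tau g$. The annihilator of a complex hyperplane
$P$ is a complex line in $V^*$, which $g$ identifies with $P^\perp$. As
$\tr_{P^\perp}b=2\tau$, the form $\beta$ has zero trace on every complex line in
$V^*$.

The complexification of such a line is spanned by a $(1,0)$-form $\xi$ and its
conjugate. Put
\[
\alpha=g^{-1}(\xi,\xi),\quad h=g^{-1}(\xi,\bar\xi),\quad
A=\beta(\xi,\xi),\quad B=\beta(\xi,\bar\xi).
\]
Inverting the Gram matrix of $\xi,\bar\xi$, the trace condition becomes
\begin{equation}\label{eq:gram}
\bar\alpha A-2hB+\alpha\bar A=0.
\end{equation}
This is a polynomial identity, so we may treat $\xi$ and $\bar\xi$ as independent
variables. The polynomial $h$ is a nondegenerate bilinear form in them, and so
it is irreducible.

If $\alpha\equiv0$, then $g$ is hermitian and $B=0$. Thus $b-\tau g$ is
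$J$-anti-invariant, and it has zero trace on every complex subspace.

Suppose $\alpha\not\equiv0$. For fixed $\bar\xi$ with $\bar\alpha\neq0$,
equation~\eqref{eq:gram} shows that $A/\alpha$ is constant on the hyperplane
$\{\xi:h=0\}$. Since $m\geq3$, two generic hyperplanes meet at a point where
$\alpha\neq0$. Hence $A=c\alpha$ for a constant $c$, and
$(c+\bar c)\alpha\bar\alpha=2hB$. Now $h$ divides neither $\alpha$ nor
$\bar\alpha$, so $c$ is imaginary and $B=0$. For $\zeta=\xi+\bar\xi$ we have
\[
\beta(\zeta,\zeta)=c(\alpha-\bar\alpha),\qquad
g^{-1}(\zeta,\zeta\circ J)=i(\alpha-\bar\alpha).
\]
So $b-\tau g$ is a multiple of the quadratic form $X\mapsto g(X,JX)$. The trace
of this form on a complex subspace $P$ is $\tr(J|_P)=0$.

In both cases $b-\tau g$ has zero trace on all complex subspaces. Taking the
trace over $V$ gives $2\tau=2m\tau$, so $\tau=0$.
\end{proof}

Let $g$ be $k$-minimal, and put $\Gamma=\nabla^g-D$ in an affine chart. Fix a
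point, a complex line $\ell$ in its tangent space, and a real covector $\zeta$
annihilating $\ell$. The kernel of $\zeta$ contains a complex hyperplane
containing $\ell$. Since $k+1\leq n-1$, there is a complex subspace $V$ of
dimension $k+1\geq3$ with $\ell\subset V\subset\ker\zeta$.

Every complex hyperplane $P$ of $V$ is tangent to a $k$-plane, so
$\tr_P\Gamma\in P$. Lemma~\ref{l:trace} therefore applies to
$b=\zeta\circ\Gamma|_V$ and gives $\zeta(\tr_\ell\Gamma)=0$. As $\zeta$ was
arbitrary, $\tr_\ell\Gamma\in\ell$. Thus $g$ is $1$-minimal, and hence K\"ahler.
\qed

\subsection{Hyperplanes}

In the remaining case we have the following partial classification.

\begin{thm}\label{t:hyper}
Let $g$ be an $(n-1)$-minimal metric on $\C P^n$, $n\geq3$. The following are
equivalent\textup:
\begin{enumerate}
\item $g$ is hermitian and balanced\textup;
\item on every hyperplane, the Fubini--Study form tames $J_\gamma$\textup;
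\item $g$ is joined to $g_0$ by a $C^0$-continuous path of $(n-1)$-minimal
metrics\textup;
\item every hyperplane minimizes mass in its real homology class.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then $J_\gamma=J$, which gives (2). Conversely, by
Gromov~\cite{Gro}, an almost complex structure on $\C P^{n-1}$ tamed by the
Fubini--Study form admits a holomorphic sphere homologous to a line through every
point. So (2) implies (1), by Propositions~\ref{p:vanish} and~\ref{p:herm}.

Among $(n-1)$-minimal metrics, condition (1) just says that $g$ is hermitian,
which is $C^0$-closed, while (2) is $C^0$-open. Hence (3) implies (1). The map
$\omega\mapsto\omega^{n-1}$ identifies the balanced metrics with the convex cone
of closed strictly positive $(n-1,n-1)$-forms~\cite{Mich}, so (1) implies (3).

If (1) holds, then $\omega^{n-1}/(n-1)!$ is a calibration, which gives (4).
Finally assume (4). By the duality of mass and comass~\cite{Fed}, there is a
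closed $L^\infty$ form $\varphi$ of comass at most one whose period on the
hyperplane class is the common volume of the hyperplanes. Pair $\varphi$ with the
smooth current obtained by averaging the hyperplanes over $U(n+1)$. It follows
that, at almost every point, $\varphi$ restricts to the volume form on every
complex hyperplane.

At such a point define a hermitian form $q$ by
$\varphi\wedge i\xi\wedge\bar\xi=q\,\mathrm{vol}_g$. Then $q$ is the norm of
$i\xi\wedge\bar\xi$. In the notation of Lemma~\ref{l:trace}, this gives
$q^2=h^2-\alpha\bar\alpha$, that is, $(h-q)(h+q)=\alpha\bar\alpha$. The positive
definite form $h+q$ is an irreducible polynomial involving both $\xi$ and
$\bar\xi$, so $\alpha\equiv0$. By continuity $g$ is hermitian everywhere, and (1)
follows from Proposition~\ref{p:herm}.
\end{proof}

\section{Classification of quaternionic and octonionic hermitian metrics}
\label{s:HO}

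Regard $\HQ^{n+1}$ as $\C^{2n+2}$, with the antilinear map $X\mapsto Xj$. Call a
complex $4$-form $\Phi\in\Lambda^4(\C^{2n+2})^*$ \emph{positive} if
$\Phi(X,Xj,Y,Yj)>0$ whenever $X,Y$ are independent over $\HQ$. This is a strict
version of the weak positivity of Alesker and Verbitsky~\cite{AV}. The positive
forms make up an open convex cone in a real vector space of dimension
$\binom{2n+2}{4}$. Each of them defines a hermitian metric $K_\Phi$ on $\HQ P^n$
by
\[
K_\Phi(v,v)=\Phi(X,Xj,Y,Yj),
\]
where $X$ is a unit vector and $Y$ is the horizontal lift of
$v\in T_{[X]}\HQ P^n$.

\begin{thm}\label{t:HO}
Let $g$ be a hermitian metric on $\HQ P^n$, $n\geq2$, or on $\OC P^2$.
\begin{enumerate}
\item On $\HQ P^n$ with $1\leq k\leq n-2$, $g$ is $k$-minimal if and only if it
is standard.
\item On $\HQ P^n$, $g$ is $(n-1)$-minimal if and only if
\begin{equation}\label{eq:family}
g=\det(g_0^{-1}K_\Phi)^{-1/(2n-2)}\,K_\Phi
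\end{equation}
for a positive $4$-form $\Phi$, which is then unique.
\item On $\OC P^2$, $g$ is $1$-minimal if and only if it is standard.
\end{enumerate}
\end{thm}

Determinants here are real determinants. The $k$-planes are totally geodesic for
a standard metric, so only the ``only if'' parts of (1) and (3) need proof.

\subsection{Quaternionic mean curvature}

The complexified tangent space of $\HQ P^n$ is $E\otimes\C^2$, with $\dim E=2n$.
A hermitian metric has the form $g=\kappa\otimes\epsilon$, where $\kappa$ is a
symplectic form on $E$ and $\epsilon$ is a fixed area form on $\C^2$. For a
$2$-form $\beta$ on $E$ and a symplectic subspace $F$ with symplectic basis
$u_i,u_i'$, write $\tr_F\beta=\sum_i\beta(u_i,u_i')$. Put $\tr=\tr_E$ and
$w^\flat=\kappa(w,\cdot)$.

Let $\nabla$ be a Weyl connection. Fix $0\neq\chi\in\C^2$, and define
$T\in E^*\otimes\Lambda^2E^*$ by
$\nabla_{w\otimes\chi}\,g=T_w\otimes\epsilon$. With $\cyc$ denoting the cyclic
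sum over three arguments, set
\[
C=T+\cyc T,\qquad\text{so that}\qquad T=C-\tfrac14\cyc C.
\]
For $\theta\in E^*$ we shall use the identities
\begin{equation}\label{eq:ids}
\bigl(\cyc(\theta\otimes\kappa)\bigr)_w=\theta(w)\kappa+w^\flat\wedge\theta,
\qquad \tr\kappa=n,\qquad \tr(w^\flat\wedge\theta)=-\theta(w).
\end{equation}

\begin{lem}\label{l:quat}
The metric $g$ is $k$-minimal if and only if, at each point and for each $\chi$,
we have $\tr_FC_w=0$ for all symplectic $F\subset E$ of dimension $2k$ and all
$w\in F^\perp$.
\end{lem}
\begin{proof}
The complexified tangent and normal spaces of a $k$-plane have the form
$F\otimes\C^2$ and $F^\perp\otimes\C^2$. Choose $\chi'$ with
$\epsilon(\chi,\chi')=1$. The trace of $\Gamma=\nabla^g-\nabla$ over
$F\otimes\C^2$ is
\[
2\sum_i\bigl(\Gamma(u_i\otimes\chi,u_i'\otimes\chi')
-\Gamma(u_i\otimes\chi',u_i'\otimes\chi)\bigr).
\]
By the Koszul formula, its inner product with $w\otimes\chi$ is
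\[
-\sum_i\bigl(T_{u_i}(u_i',w)+T_{u_i'}(w,u_i)+2T_w(u_i,u_i')\bigr)=-\tr_FC_w.
\]
The subspaces $F$ coming from $k$-planes are the real points of the complex
grassmannian for a real structure. They are Zariski dense, so the condition
extends to all symplectic $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:HO} for $\HQ P^n$ when $k\leq n-2$}

Take the Weyl connection preserving $\mathrm{vol}_g$, so that $\tr T_w=0$. Let
$w\neq0$, and let $F_1\subset w^\perp$ be a symplectic plane. Extend it to
mutually orthogonal symplectic planes $F_1,\dots,F_{n-1}$ in $w^\perp$. By
Lemma~\ref{l:quat}, any $k$ of the $n-1$ numbers $\tr_{F_i}C_w$ have sum zero.
Since $1\leq k<n-1$, they all vanish.

Symplectic planes are dense among the planes in $w^\perp$, so $C_w$ vanishes on
$w^\perp$. That is, $w^\flat\wedge C_w=0$ for all $w$. As $C_w$ is linear in $w$,
exactness of the Koszul complex gives $C_w=w^\flat\wedge\theta$ for a fixed
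$\theta\in E^*$. By~\eqref{eq:ids}, $\cyc C=2\cyc(\theta\otimes\kappa)$, and hence
\[
T_w=\tfrac12\bigl(w^\flat\wedge\theta-\theta(w)\kappa\bigr),\qquad
0=\tr T_w=-\tfrac12(n+1)\theta(w).
\]
Thus $T=0$ for every $\chi$, so $\nabla g=0$. Proposition~\ref{p:weyl} completes
the proof. \qed

\subsection{Proof of Theorem~\ref{t:HO} for $\HQ P^n$ when $k=n-1$}

We follow the pattern of Hangan's argument in the real case~\cite{Han,AMN}. Work
in an affine chart $\HQ^n$ with $\nabla=D$, and put $\lambda(w)=\tr C_w$.

Take $F=\langle w,w'\rangle^\perp$ with $\kappa(w,w')=1$ in Lemma~\ref{l:quat}.
Since $\cyc T$ is totally skew, the condition reads
$\lambda(w)=C_w(w,w')=T_w(w,w')$. So the hyperplanes are minimal if and only if
$T_w(w,\cdot)=\lambda(w)w^\flat$ for all $w$. Equivalently,
\begin{equation}\label{eq:T}
T=\lambda\otimes\kappa+A\quad\text{with } A\in\Lambda^3E^*.
\end{equation}

Now suppose that~\eqref{eq:T} holds with an arbitrary $\lambda\in E^*$.
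By~\eqref{eq:ids},
\[
\tr T_w=n\lambda(w)+\tr A_w,\qquad \tr C_w=(2n-1)\lambda(w)+4\tr A_w.
\]
So $\tr C_w=\lambda(w)$ if and only if $4\tr T_w=(2n+2)\lambda(w)$. Moreover,
$\det g$ is a constant multiple of the fourth power of the pfaffian of $\kappa$,
so $4\tr T_w=D_{w\otimes\chi}\log\det g$. Put
\[
K=(\det g)^{-1/(2n+2)}g=\sigma\otimes\epsilon.
\]
We conclude that the hyperplanes are minimal in the chart if and only if $\sigma$
solves the linear equation
\begin{equation}\label{eq:KY}
(D_{w\otimes\chi}\sigma)(u,u')\ \text{ is totally skew in $w,u,u'$, for all }\chi.
\end{equation}

To solve it, note that $(D_{a\otimes\chi}D_{b\otimes\chi}\sigma)(u,u')$ is
symmetric in $a,b$ and skew in $b,u$, and so it vanishes. Let $\chi_1,\chi_2$ be
a basis of $\C^2$. Any third derivative of $\sigma$ along vectors of the form
$a\otimes\chi_i$ repeats one of the $\chi_i$, so $\sigma$ is a polynomial of
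degree at most two. The tensor
$(D_{a\otimes\chi_1}D_{b\otimes\chi_2}\sigma)(u,u')$ is skew in $a,u,u'$ and in
$b,u,u'$, so it is a $4$-form. Thus the value of $\sigma$ at
$x_1\otimes\chi_1+x_2\otimes\chi_2$ is
\[
\Phi_2+\Phi_3(x_1,\cdot,\cdot)+\Phi_3'(x_2,\cdot,\cdot)
+\Phi_4(x_1,x_2,\cdot,\cdot),
\]
with constant forms on $E$ of the indicated degrees. Conversely, every such
expression solves~\eqref{eq:KY}.

These four forms are the components of a unique
$\Phi\in\Lambda^4(\C^2\oplus E)^*$. The real point $x\in\HQ^n=E$ corresponds to
$(x_1,x_2)=(x,xj)$. So, after normalizing $\Phi$,
\[
K_x(v,v)=\Phi(X,Xj,Y,Yj),\qquad X=(1,x),\quad Y=(0,v).
\]
With $\rho=1+|x|^2$, we have $K_\Phi=\rho^{-2}K$ and $\det g_0=\rho^{-4(n+1)}$.
Therefore
\[
K_\Phi=\det(g_0^{-1}g)^{-1/(2n+2)}g
\]
in the chart, and by continuity on all of $\HQ P^n$. This shows that $\Phi$ is
positive, and solving for $g$ gives~\eqref{eq:family}.

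Conversely, if $\Phi$ is positive, then~\eqref{eq:family} is a smooth hermitian
metric on $\HQ P^n$ satisfying~\eqref{eq:KY}. The mean curvature of the
hyperplanes vanishes at all points of the chart, and hence everywhere by
continuity. \qed

\begin{rem}
The standard metrics on $\HQ P^n$ form a family of dimension $(n+1)(2n+1)$. For
$n\geq3$ this is less than $\binom{2n+2}{4}$, so a generic
metric~\eqref{eq:family} is not standard. For example, on $\HQ P^3$ the two
dimensions are $28$ and $70$.
\end{rem}

\subsection{Proof of Theorem~\ref{t:HO} for $\OC P^2$}

We treat $\OC P^2$ and $\HQ P^2$ together, with $d=8$ and $d=4$ respectively.
After a projective transformation, we may assume that $g$ agrees with
$g_0=\langle\cdot,\cdot\rangle$ at the point under consideration.

The tangent space $\R^{2d}$ carries anticommuting symmetric involutions
$I_0,\dots,I_d$. The hermitian forms are spanned by $g_0$ and the forms
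$\langle I_a\cdot,\cdot\rangle$. The tangent spaces of lines are the
$+1$-eigenspaces $\ell_u$ of $I_u=\sum_a u_aI_a$, for unit vectors
$u\in\R^{d+1}$. For the Weyl connection $\nabla$ preserving $\mathrm{vol}_g$, each
$\nabla_Xg$ is hermitian and tracefree. Hence
\[
\nabla_Xg=\sum_a\langle\psi_a,X\rangle\,\langle I_a\cdot,\cdot\rangle
\]
for some vectors $\psi_a$. Put $\psi_u=\sum_a u_a\psi_a$ and
$\eta=\sum_aI_a\psi_a$.

Let $\nu\perp\ell_u$, so that $I_u\nu=-\nu$. For $u'\perp u$ we have
$I_{u'}\nu\in\ell_u$ and $\tr_{\ell_u}\langle I_{u'}\cdot,\cdot\rangle=0$. Using an
orthonormal basis of $\R^{d+1}$ containing $u$, formula~\eqref{eq:H} becomes
\[
g(H,\nu)=\langle\eta-I_u\psi_u,\nu\rangle-\tfrac d2\langle\psi_u,\nu\rangle
=\langle\eta-c\,\psi_u,\nu\rangle,\qquad c=\tfrac d2-1>0.
\]
If all lines are minimal, then $(1-I_u)(\eta-c\psi_u)=0$ for every unit vector
$u$. The part of this equation which is odd in $u$ gives $c\psi_u=-I_u\eta$.
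Applying $I_u$ and summing over an orthonormal basis, we obtain
$c\eta=-(d+1)\eta$. Thus $\eta=0$, and all the $\psi_a$ vanish. Hence
$\nabla g=0$, and $g$ is standard by Proposition~\ref{p:weyl}. \qed

\medskip
The case $d=4$ shows that the metrics~\eqref{eq:family} are all standard when
$n=2$. So nonstandard hermitian solutions occur exactly for the hyperplanes of
$\HQ P^n$ with $n\geq3$.

\end{document}
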